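\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TE}{\mathbf{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sw}{\prec^{\mathrm w}}

\begin{document}
\title{Linear Coding of Noncyclic Sources Over Vector Gaussian Channels: A Horn Polytope Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when an arbitrary discrete-time linear time-invariant (LTI) source can be tracked with bounded error covariance by an LTI encoder-decoder pair over power-constrained parallel Gaussian channels with feedback. Jin, Li, Hara, and Chen answered this question for cyclic sources and left the general case open. We attach to the Jordan form of the source a polytope of spectra of weighted sums of orthogonal projections. A code exists if and only if the signal-to-noise ratios satisfy a weak majorization inequality against a point of this polytope, and this test is an explicit convex program of polynomial size. We also solve the problem for all linear codes, allowing time variation and unlimited memory. There the Jordan structure plays no role: the condition known for LTI coding of cyclic sources is necessary and sufficient for every source. Under a total power constraint, the optimal LTI allocation is obtained by a Euclidean projection onto the polytope.
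\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{n} unstable linear source can be tracked across a noisy channel only if the channel removes uncertainty as fast as the source creates it. Over one Gaussian channel, the comparison is between the channel capacity and the topological entropy of the source \cite{BMF}. Over several parallel channels, total capacity is no longer the right measure for linear codes \cite{ShuM,Han}. One then wants to know exactly which power budgets suffice.

Several partial answers preceded the first exact one. Zaidi \emph{et al.} \cite{Zaidi} gave a sufficient condition for time-varying linear codes. As noted in \cite{JLHC}, it is a weak majorization between the log-magnitudes of the poles and the subchannel capacities. Han \emph{et al.} \cite{Han} gave a sufficient condition for time-invariant codes by assigning each pole to one subchannel. For the continuous-time stabilization problem, Chen, Wang, and Qiu \cite{CWQ} found a majorization condition involving the entropies of the cyclic subsystems.

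The closest work is that of Jin, Li, Hara, and Chen \cite{JLHC}. Assuming that every unstable eigenvalue has geometric multiplicity one, they characterized LTI solvability by two coupled majorization inequalities and computed the minimum total power by water-filling. They name the noncyclic case as an open problem. That case is a natural one, since it includes any source containing two identical decoupled unstable subsystems.

This paper makes three contributions.

First, we remove the cyclicity assumption (Theorem~\ref{thm:lti}). Arbitrary Jordan blocks, repeated complex poles, and poles on the unit circle are allowed, and the codes have real coefficients. The answer is governed by Horn's problem on eigenvalues of sums of symmetric matrices. It cannot be obtained by adding a majorization bound for the cyclic subsystems to the condition of \cite{JLHC}.

Second, we find the exact power region of all linear codes, for every source (Theorem~\ref{thm:ltv}). This identifies the sources for which time variation helps. In particular, it never helps for the sources treated in \cite{JLHC}.

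Third, we find the minimum total power for every source, and show that the optimal allocation is still a least element in the majorization order (Theorem~\ref{thm:total}).

Sections~\ref{sec:form} and~\ref{sec:pre} contain the formulation and the background. Sections~\ref{sec:lti}--\ref{sec:total} prove the three theorems. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:con} concludes.

\section{Problem Formulation}\label{sec:form}
We use the model of \cite{JLHC}. The source and the channel are
\[
x(k+1)=Ax(k)+v(k),\qquad r(k)=s(k)+w(k),
\]
with $A\in\R^{n\times n}$ and $s(k)\in\R^l$. The initial state is deterministic and arbitrary. The noises are zero-mean, white, and independent of each other. The covariance of $v$ is $V\ge0$, and $w$ is Gaussian with covariance $\Sigma=\diag\{\sigma_1^2,\dots,\sigma_l^2\}>0$.

An eigenvalue $\lambda$ is \emph{unstable} if $|\lambda|\ge1$ and \emph{antistable} if $|\lambda|>1$. We assume only that $A$ has an unstable eigenvalue. Let $\lambda_1,\dots,\lambda_{n_a}$ be the antistable eigenvalues, with multiplicity, and put
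\[
\eta_a=\log|\lambda_a|,\qquad \TE(A)=\sum\nolimits_a\eta_a .
\]

In a \emph{linear code}, $s(k)$ is a real linear function of $x(0),\dots,x(k)$ and $r(0),\dots,r(k-1)$, and the estimate $\hat x(k)$ is a real linear function of $r(0),\dots,r(k)$. It is an \emph{LTI code} if both maps are finite-dimensional LTI systems with zero initial state. Write $\tilde x=x-\hat x$. The estimation error covariance (EEC) of an LTI code is \emph{bounded} if $\E\{\tilde x(k)\tilde x(k)'\}$ converges to a limit that does not depend on $x(0)$. Independence of $x(0)$ is automatic when $V>0$. All requirements below must hold for every $x(0)$.

\begin{itemize}
\item \textbf{Problem 1:} Given $p_1,\dots,p_l>0$, find an LTI code with bounded EEC and $\lim_k\E\{s_i(k)^2\}<p_i$ for all $i$.
\item \textbf{Problem 2:} Given $p>0$, find an LTI code with bounded EEC and $\lim_k\E\{\|s(k)\|^2\}<p$.
\item \textbf{Problem 3:} Given $p_1,\dots,p_l>0$, find a linear code with $\sup_k\E\{\|\tilde x(k)\|^2\}<\infty$ and
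\[
\limsup_{T\to\infty}\frac1T\sum_{k<T}\E\{s_i(k)^2\}<p_i\quad\text{for all }i .
\]
\end{itemize}

Throughout, $\rho\in\R^l$ denotes the vector with entries
\[
\rho_i=1+p_i/\sigma_i^2 .
\]
In the proofs of Theorems~\ref{thm:lti} and~\ref{thm:ltv} we divide $s_i,r_i,w_i$ by $\sigma_i$. Then $\Sigma=I$ and the $i$th budget is $\rho_i-1$.

\section{Preliminaries}\label{sec:pre}
\subsection{Majorization}
Let $\cD^l$ be the set of nonincreasing vectors in $\R^l$, and $\cD^l_+$ its nonnegative part. The spectrum of a Hermitian matrix $X$ is written $\eig X\in\cD^l$. Exponentials of vectors and inequalities between vectors are entrywise.

We write $x\preccurlyeq^{\mathrm w}y$ if, for each $k$, the sum of the $k$ smallest entries of $x$ is at least the corresponding sum for $y$. We write $x\sw y$ if all these inequalities are strict, and $x\preccurlyeq y$ if $x\preccurlyeq^{\mathrm w}y$ and the total sums agree. Nonnegative vectors of different lengths are padded with zeros before being compared.

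\begin{lemma}[\cite{MOA}]\label{lem:SH}
(a) A Hermitian matrix with diagonal $x$ and spectrum $y$ exists if and only if $x\preccurlyeq y$. It can then be chosen real.

(b) $x\preccurlyeq^{\mathrm w}y$ (resp.\ $x\sw y$) if and only if $x\ge u$ (resp.\ $x>u$) for some $u\preccurlyeq y$.
\end{lemma}

\subsection{Sums and Products of Matrices}
The complex part of the next result is due to Klyachko \cite{Kly2}. The full statement is due to Alekseev, Meinrenken, and Woodward.

\begin{lemma}[{\cite[Theorem 4.2]{AMW}}]\label{lem:AMW}
For $\alpha^1,\dots,\alpha^m,\gamma\in\cD^l$, the following are equivalent:
\begin{enumerate}
\item[(a)] there are Hermitian $X_j$ with $\eig X_j=\alpha^j$ and $\eig(X_1+\dots+X_m)=\gamma$;
\item[(b)] there are complex $Y_j$ with singular values $e^{\alpha^j}$ such that $Y_1\cdots Y_m$ has singular values $e^\gamma$;
\item[(c)] statement (a) holds with real matrices;
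\item[(d)] statement (b) holds with real matrices.
\end{enumerate}
\end{lemma}

We also use the solution of Horn's problem by Klyachko and by Knutson and Tao. See \cite{Fulton} for a survey.

\begin{lemma}[\cite{Kly1,KT,Fulton}]\label{lem:KT}
The triples $(\eig X,\eig Y,\eig(X+Y))$, with $X,Y$ real symmetric of size $l$, form a rational polyhedral cone. A triple of integer partitions $(\alpha,\beta,\gamma)$ lies in this cone if and only if there is a Littlewood--Richardson tableau of shape $\gamma/\alpha$ and content $\beta$.
\end{lemma}

\subsection{The Horn Polytope of a Source}
Let $\nu_k(\lambda)$ be the number of Jordan blocks of $A$ at $\lambda$ of size at least $k$. The sequence $\nu_1(\lambda)\ge\nu_2(\lambda)\ge\cdots$ is the Weyr characteristic of $\lambda$. A \emph{layer} is a pair $(\lambda,k)$ with $\lambda\in\C$ unstable and $\nu_k(\lambda)>0$. Its \emph{weight} is $\log|\lambda|$ and its \emph{rank} is $\nu_k(\lambda)$. Conjugate eigenvalues give separate layers.

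Number the layers $1,\dots,m$, with weights $h_j$ and ranks $d_j$. Define
\begin{align*}
\cC(A)&=\Big\{\eig\Big(\sum\nolimits_{j}h_jP_j\Big)\ \Big|\ P_j\text{ is an orthogonal projection of rank }d_j\text{ on }\R^l\Big\},\\
\cF(A)&=\{c\in\cD^l_+\mid \eta\preccurlyeq c\}.
\end{align*}
The set $\cC(A)$ is empty exactly when some unstable eigenvalue has geometric multiplicity greater than $l$. Weighted sums of projections also appear in the theory of fusion frames, where they have been studied through Horn's inequalities \cite{MRS} and Littlewood--Richardson tableaux \cite{BLR}. The tableau description gives the following.

\begin{proposition}\label{prop:poly}
Suppose that all $d_j\le l$. List $\lambda_1,\dots,\lambda_{n_a}$ layer by layer, an antistable layer of rank $d$ occupying $d$ consecutive indices. Then $c\in\cC(A)$ if and only if $c_i=\sum_at_{ai}$ for some nonnegative $n_a\times l$ array $(t_{ai})$ such that
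\begin{subequations}\label{eq:LP}
\begin{align}
\sum\nolimits_it_{ai}&=\eta_a &&\text{for all }a,\label{eq:LPa}\\
\sum\nolimits_{b\le a}t_{b,i+1}&\le\sum\nolimits_{b<a}t_{bi} &&\text{for all }a\text{ and all }i<l,\label{eq:LPb}\\
\sum\nolimits_{i\le k}t_{a+1,i}&\le\sum\nolimits_{i<k}t_{ai} &&\text{for all }k\le l,\text{ if }a,a+1\text{ lie in the same layer}.\label{eq:LPc}
\end{align}
\end{subequations}
Moreover, $\cC(A)\subseteq\cF(A)$, with equality if all antistable layers have rank one.
\end{proposition}

The proof is in Appendix~\ref{app:poly}.

\section{LTI Coding With Subchannel Power Constraints}\label{sec:lti}
\subsection{Main Result}
\begin{theorem}\label{thm:lti}
For every source, the following are equivalent:
\begin{enumerate}
\item[(i)] Problem 1 is solvable;
\item[(ii)] $\rho\sw e^{2c}$ for some $c\in\cC(A)$;
\item[(iii)] there are orthogonal projections $P_j$ of rank $d_j$ on $\R^l$ such that
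\[
\Big[\exp\Big(2\sum\nolimits_jh_jP_j\Big)\Big]_{ii}<1+\frac{p_i}{\sigma_i^2},\qquad i=1,\dots,l .
\]
\end{enumerate}
\end{theorem}

The proof is given in Subsection~\ref{sec:proof}. For a cyclic source all ranks are one, so $\cC(A)=\cF(A)$. Setting $\gamma_i=e^{2c_i}$ in (ii) then gives \cite[Theorem 1]{JLHC}.

Order the subchannels so that $\rho\in\cD^l$. By Proposition~\ref{prop:poly}, condition (ii) asks that all $d_j\le l$ and that some nonnegative array satisfy \eqref{eq:LP} together with
\[
\sum_{i\ge q}\exp\Big(2\sum\nolimits_at_{ai}\Big)<\sum_{i\ge q}\rho_i,\qquad q=1,\dots,l .
\]
This is a convex feasibility problem with $n_al$ variables and $O(n_al)$ constraints. The sum of the $k$ smallest entries of a vector is a concave function of that vector, so the set of feasible power vectors is convex as well.

\subsection{Solvability and Channel Capacity}
The $i$th subchannel has capacity $\frac12\log\rho_i$. The next corollary says that $\cC(A)$ consists of the capacity profiles at which LTI codes approach the data-rate bound. In particular, the polytope can be recovered from the feasible power region, so any exact criterion has to encode all of it.

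\begin{corollary}\label{cor:cap}
Let $c\in\cD^l_+$ satisfy $\sum_ic_i=\TE(A)$. Then $e^{2c}$ is a limit of vectors $\rho$ for which Problem 1 is solvable if and only if $c\in\cC(A)$.
\end{corollary}
\begin{proof}
If $c\in\cC(A)$, then every $\rho>e^{2c}$ satisfies (ii). Conversely, suppose that $e^{2c}$ is such a limit. By compactness, $e^{2c}\preccurlyeq^{\mathrm w}e^{2\bar c}$ for some $\bar c\in\cC(A)$. Hence $e^{2c}\ge u$ for some $u\preccurlyeq e^{2\bar c}$. The function $\sum_i\log u_i$ is strictly increasing and strictly Schur-concave, and it equals $2\TE(A)$ at both $e^{2c}$ and $e^{2\bar c}$. Therefore $c=\bar c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lti} and Encoder-Decoder Design}\label{sec:proof}
The set of matrices $\sum_jh_jP_j$ is invariant under orthogonal conjugation, so (ii) and (iii) are equivalent by Lemma~\ref{lem:SH}. We prove (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(i).

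A rational matrix is \emph{stable} if it is analytic on $|z|\ge1$, including at infinity. For a stable $\bm S=\sum_{k\ge0}S_kz^{-k}$, put
\begin{equation}\label{eq:G}
G(\bm S)=\frac1{2\pi}\int_{-\pi}^{\pi}\bm S(e^{\mathrm i\omega})\bm S(e^{\mathrm i\omega})^*\,d\omega=\sum_{k\ge0}S_kS_k^*\ \ge\ \bm S(\infty)\bm S(\infty)^* .
\end{equation}
For $|\lambda|>1$ let
\[
b_\lambda(z)=\frac{z-\lambda}{|\lambda|\,(z-1/\bar\lambda)} .
\]
This function is stable, has modulus one on the unit circle, and equals $1/|\lambda|$ at infinity.

\begin{proof}[Proof of necessity]
\emph{Step 1: A transfer matrix identity.}
Write the code as $s=\bm Kx+\bm Fr$ and $\hat x=\bm Dr$, where $\bm F$ is strictly proper. Put
\[
\bm\Phi=(zI-A)^{-1},\quad \bm S=(I-\bm F)^{-1},\quad \bm Q=\bm S\bm K\bm\Phi,\quad \bm R=\bm\Phi-\bm D\bm Q .
\]
Then $\bm S(\infty)=I$, and as formal series in $z^{-1}$,
\[
s=\bm Q\,(zx(0)+v)+(\bm S-I)w,\qquad \tilde x=\bm R\,(zx(0)+v)-\bm D\bm Sw .
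\]
The means of $s$ and $\tilde x$ are linear in $x(0)$, and their covariances do not depend on $x(0)$. The mean of $s$ tends to zero, because the power constraints survive any scaling of $x(0)$. The mean of $\tilde x$ tends to zero, because the limiting EEC is independent of $x(0)$. Hence $\bm Q$ and $\bm R$ are stable.

The responses to $w$ have bounded variance, so $\bm S$ and $\bm D\bm S$ are stable too. Discarding the contribution of $v$ to the power, we obtain
\begin{equation}\label{eq:pow}
G(\bm S)_{ii}<\rho_i,\qquad i=1,\dots,l .
\end{equation}
Finally, we have the identity
\begin{equation}\label{eq:id}
\bm\Phi=\bm R+(\bm D\bm S)\,\bm S^{-1}\bm Q .
\end{equation}

\emph{Step 2: The zeros of $\bm S$.}
Fix an unstable eigenvalue $\lambda$ and put $\zeta=z-\lambda$. Take a local Smith form
\[
\bm S=\bm E_1\diag\{\zeta^{\kappa_1},\dots,\zeta^{\kappa_l}\}\bm E_2,\qquad \kappa_1\ge\dots\ge\kappa_l\ge0,
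\]
where $\bm E_1,\bm E_2$ are analytic and invertible at $\lambda$. We claim that
\begin{equation}\label{eq:q}
q_k:=\#\{i\mid\kappa_i\ge k\}\ \ge\ \nu_k(\lambda)\qquad\text{for all }k\ge1 .
\end{equation}
Split the diagonal factor of $\bm S^{-1}$ into the entries with $\kappa_i\ge k$ and the others. Then \eqref{eq:id} gives $\zeta^k\bm\Phi(z)=\bm\Psi(z)+O(\zeta)$, where $\rank\bm\Psi(z)\le q_k$ for $z\ne\lambda$ near $\lambda$.

Now pass to Jordan coordinates. From each block at $\lambda$ of size at least $k$, select the first row and the $k$th column. The selected submatrix of $\zeta^k\bm\Phi$ is the identity of size $\nu_k(\lambda)$. The same submatrix of $\bm\Psi$ is therefore nonsingular for small $\zeta$, which proves \eqref{eq:q}. In particular, all $d_j\le l$.

\emph{Step 3: Removing the layers.}
We divide $\bm S$ by Blaschke--Potapov factors \cite{Potapov}. Let $\lambda$ be antistable and $d=\nu_1(\lambda)$. Let $P$ be the orthogonal projection of $\C^l$ onto the span of the first $d$ columns of $\bm E_2(\lambda)^{-1}$. Put
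\[
\bm B=I-P+b_\lambda^{-1}P,\qquad \bm\Delta=\diag\{\zeta I_d,I_{l-d}\}.
\]
Since $\bm\Delta(\lambda)\bm E_2(\lambda)P=0$, the product $\bm\Delta\bm E_2\bm B$ is analytic at $\lambda$. Its determinant $(\zeta/b_\lambda)^d\det\bm E_2$ does not vanish there. Thus the local Smith exponents of $\bm S\bm B$ at $\lambda$ are
\[
\kappa_1-1,\dots,\kappa_d-1,\ \kappa_{d+1},\dots,\kappa_l .
\]
By \eqref{eq:q} they are nonnegative, and at least $\nu_{k+1}(\lambda)$ of them are at least $k$. At every other point of $|z|\ge1$ the matrix $\bm B$ is analytic and invertible. So $\bm S\bm B$ is stable, and its exponents at the other eigenvalues are those of $\bm S$.

We may therefore repeat the operation with ranks $\nu_2(\lambda),\nu_3(\lambda),\dots$, and then at the other antistable eigenvalues. For a layer of weight zero, take $\bm B_j=I$ and any projection $P_j$ of rank $d_j$. Numbering the layers in the order of removal, we obtain a stable matrix $\bm S\bm B_1\cdots\bm B_m$. Each $\bm B_j$ is unitary on the unit circle and satisfies $\bm B_j(\infty)=e^{h_jP_j}$. By \eqref{eq:G},
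\[
G(\bm S)=G(\bm S\bm B_1\cdots\bm B_m)\ge YY^*,\qquad Y=e^{h_1P_1}\cdots e^{h_mP_m}.
\]
By the implication (b)$\Rightarrow$(c) of Lemma~\ref{lem:AMW}, $\eig(YY^*)=e^{2c}$ for some $c\in\cC(A)$. Now \eqref{eq:pow} and Lemma~\ref{lem:SH} give (ii).
\end{proof}

Two definitions prepare the other direction. Call a real square matrix $F$ \emph{feasible} if there are real matrices $L$, $M$, and $X>0$ with
\begin{equation}\label{eq:feas}
(F+LM)X(F+LM)'+LL'<X,\qquad 1+[MXM']_{ii}<\rho_i\quad(i=1,\dots,l).
\end{equation}
The set of feasible matrices is open and invariant under real similarity.

A \emph{section} is a real realization $\bm\Theta=D+C(zI-E)^{-1}B$ with $E$ Schur stable and $D$ invertible. Its \emph{zero matrix} $E-BD^{-1}C$ describes the state dynamics when the output is held at zero. The zero matrix is unchanged when $\bm\Theta$ is multiplied on either side by a constant invertible matrix. Holding the output of $\bm\Theta_2\bm\Theta_1$ at zero shows that its zero matrix is block upper triangular, with the zero matrices of $\bm\Theta_1$ and $\bm\Theta_2$ on the diagonal. A section is \emph{all-pass} if it is unitary on the unit circle.

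\begin{proof}[Proof of sufficiency]
The stable part of the state can be estimated by zero, so assume that all eigenvalues of $A$ are unstable. Let $P_j$ be as in (iii).

\emph{Step 1: From a sum to a product.}
Arrange the layers in groups $g=1,\dots,N$. A layer $(\lambda,k)$ with $\lambda$ real is a group by itself. Otherwise $(\lambda,k)$ and $(\bar\lambda,k)$ form one group. List the groups of each eigenvalue consecutively, by increasing $k$.

For a group whose layers have rank $d$, let $\Lambda_g=\lambda I_d$ if $\lambda$ is real. If $\lambda$ is not real, let $\Lambda_g$ be the direct sum of $d$ copies of a fixed real $2\times2$ matrix with eigenvalues $\lambda,\bar\lambda$. Let $W_g$ be the sum of $h_jP_j$ over the layers of the group.

By the implication (c)$\Rightarrow$(d) of Lemma~\ref{lem:AMW}, there are real $Y_g$ with singular values $e^{\eig W_g}$ whose product $Y=Y_1\cdots Y_N$ has singular values $e^{\eig\sum_gW_g}$. After multiplying $Y_1$ on the left by an orthogonal matrix, we have
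\begin{equation}\label{eq:YY}
YY'=\exp\Big(2\sum\nolimits_jh_jP_j\Big).
\end{equation}

\emph{Step 2: A cascade of sections.}
For an antistable group, Lemma~\ref{lem:section} in Appendix~\ref{app:tech} gives an all-pass section $\bm\Theta_g$ with zero matrix $\Lambda_g$ and $\bm\Theta_g(\infty)=Y_g^{-1}$.

For a group on the unit circle, $Y_g$ is orthogonal. Take
\[
\bm\Theta_g=Y_g^{-1}\diag\{\beta I_d,I_{l-d}\},\qquad \beta(z)=\prod_{\mu\in\{\lambda,\bar\lambda\}}\frac{z-\mu}{z-\tau\mu},\qquad 0<\tau<1,
\]
where the product has one factor if $\lambda$ is real. This has a realization with zero matrix $\Lambda_g$, and again $\bm\Theta_g(\infty)=Y_g^{-1}$. On the unit circle, each factor of $\beta$ has modulus at most $2$ and tends to $1$ almost everywhere as $\tau\to1$.

Set $\bm S=Y\bm\Theta_N\cdots\bm\Theta_1$. Then $\bm S(\infty)=I$, and $G(\bm S)\to YY'$ as $\tau\to1$ by dominated convergence. By \eqref{eq:YY} and (iii), we can fix $\tau$ so that $G(\bm S)_{ii}<\rho_i$ for all $i$.

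Write the cascade realization as $\bm S=I+M(zI-E)^{-1}L$, and let $F=E-LM$ be its zero matrix. Let $X$ solve $X=EXE'+LL'+\delta I$. As $\delta\downarrow0$, the matrix $I+MXM'$ tends to $G(\bm S)$. Thus \eqref{eq:feas} holds for small $\delta>0$, and $F$ is feasible.

\emph{Step 3: Restoring the Jordan form.}
The matrix $F$ is block upper triangular with diagonal blocks $\Lambda_1,\dots,\Lambda_N$. By Lemma~\ref{lem:weyr}, it is a limit of real matrices similar to $A$. Since feasibility is open and invariant under similarity, $A$ is feasible.

\emph{Step 4: The code.}
Let $L,M,X$ satisfy \eqref{eq:feas} with $F=A$. We use the scaled innovation structure of \cite{JLHC}:
\begin{equation}\label{eq:code}
s(k)=\epsilon M\big(x(k)-\hat x(k)\big),\qquad \hat x(k+1)=A\hat x(k)-\epsilon^{-1}Lr(k),\qquad \hat x(0)=0 .
\end{equation}
The encoder computes $\hat x(k)$ from the feedback. The scaled error $e=\epsilon\tilde x$ obeys
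\[
e(k+1)=(A+LM)e(k)+Lw(k)+\epsilon v(k).
\]
By \eqref{eq:feas}, $A+LM$ is Schur stable, so the EEC is bounded. For small $\epsilon>0$, the first inequality in \eqref{eq:feas} remains true after $\epsilon^2V$ is added on the left. Then $\lim_k\E\{e(k)e(k)'\}\le X$, and the second inequality gives the power constraints.
\end{proof}

Thus a code of the form \eqref{eq:code}, of order at most $n$, always suffices. The design is explicit apart from the choice of the $P_j$ and $Y_g$, whose existence comes from Proposition~\ref{prop:poly} and Lemma~\ref{lem:AMW}.

\section{Time-Varying Linear Coding}\label{sec:ltv}
The condition of \cite{JLHC} has an exact meaning for noncyclic sources too.

\begin{theorem}\label{thm:ltv}
For every source, Problem 3 is solvable if and only if $\rho\sw e^{2c}$ for some $c\in\cF(A)$. In that case it is solved by a periodic code of order at most $n$ that satisfies the stronger constraints $\limsup_k\E\{s_i(k)^2\}<p_i$.
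\end{theorem}

\begin{proof}
\emph{Necessity.}
In a linear code, second moments are sums of nonnegative contributions from $x(0)$, $v$, and $w$. We may therefore set $v=0$. Scaling $x(0)$ shows that its contribution to the average power tends to zero. Summing the contributions of the coordinate vectors, we see that the requirements of Problem 3 also hold when $x(0)\sim\mathcal N(0,I)$ is independent of $w$. We work in this Gaussian model.

Here $s(k)$ equals $M_kx(0)$ plus a linear function of past outputs, for some matrix $M_k$. The conditional covariance of $x(0)$ given $r(0),\dots,r(k-1)$ is
\[
X_k=\Big(I+\sum\nolimits_{t<k}M_t'M_t\Big)^{-1}.
\]
Consequently,
\begin{equation}\label{eq:post}
\E\{s(k)s(k)'\}\ge M_kX_kM_k',\qquad \E\{\tilde x(k)\tilde x(k)'\}\ge A^kX_{k+1}(A^k)' .
\end{equation}
Define $c(k)\in\cD^l_+$ by $e^{2c(k)}=\eig(I+M_kX_kM_k')$, and let $\bar c(T)=\frac1T\sum_{k<T}c(k)$. Order the subchannels so that $\rho\in\cD^l$. Jensen's inequality, Lemma~\ref{lem:SH}, and \eqref{eq:post} give, for each $q$,
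\[
\sum_{i\ge q}e^{2\bar c_i(T)}\le\frac1T\sum_{k<T}\sum_{i\ge q}e^{2c_i(k)}\le\sum_{i\ge q}\Big(1+\frac1T\sum_{k<T}\E\{s_i(k)^2\}\Big).
\]
So $\bar c(T)$ has a limit point $\bar c\in\cD^l_+$, and $\rho\sw e^{2\bar c}$.

Next let $Z_k=X_{k+1}^{-1/2}X_k^{1/2}$. Then $Z_k'Z_k=I+X_k^{1/2}M_k'M_kX_k^{1/2}$, so the logarithms of the singular values of $Z_k$ agree with $c(k)$ up to zeros. Moreover,
\[
A^{T-1}=\big(A^{T-1}X_T^{1/2}\big)Z_{T-1}\cdots Z_0 .
\]
By \eqref{eq:post}, the first factor has norm at most some constant $K$. For $q\le n_a$, take $q$th exterior powers and bound the spectral radius by the norm. This gives
\[
(T-1)\sum_{a\le q}\eta_a^\downarrow\le q\log K+T\sum_{i\le\min\{q,l\}}\bar c_i(T),
\]
where $\eta^\downarrow$ is the nonincreasing rearrangement of $\eta$. Hence $\sum_{a\le q}\eta^\downarrow_a\le\sum_{i\le\min\{q,l\}}\bar c_i$. Define $c$ by
\[
\sum\nolimits_{i\le q}c_i=\min\Big\{\sum\nolimits_{i\le q}\bar c_i,\ \TE(A)\Big\},\qquad q=1,\dots,l .
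\]
Then $c\in\cF(A)$ and $c\le\bar c$, so $\rho\sw e^{2c}$.

\emph{Sufficiency.}
We separate repeated poles by a periodic rotation. Similar modulations occur in multiuser feedback coding \cite{Kramer}.

As before, assume that all eigenvalues are unstable. By rescaling a real Jordan basis, we may write $A=A_0+\delta A_1$, where $A_0,A_1$ are fixed and $\delta>0$ is as small as we wish. Here $A_0$ has the same eigenvalues as $A$ and is a direct sum of scalars and positive multiples of plane rotations. Pair off equal scalars, regarding each pair as a multiple of a rotation by $0$ or $\pi$. The remaining scalars are distinct.

Let $\Omega$ fix the coordinates of these remaining scalars and rotate each plane by a rational multiple of $2\pi$. Then $\Omega$ is orthogonal, has finite order, and commutes with $A_0$. Choose the angles so that $F=\Omega A_0$ has distinct eigenvalues. Their moduli are those of the eigenvalues of $A$, so $\cC(F)=\cF(A)$ by Proposition~\ref{prop:poly}. By the proof of Theorem~\ref{thm:lti}, $F$ is feasible. With $L,M,X$ as in \eqref{eq:feas}, use
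\[
s(k)=\epsilon M\Omega^k\tilde x(k),\qquad \hat x(k+1)=A\hat x(k)-\epsilon^{-1}\Omega^{-k-1}Lr(k).
\]
Then $e(k)=\epsilon\Omega^k\tilde x(k)$ obeys
\[
e(k+1)=E_ke(k)+Lw(k)+\epsilon\Omega^{k+1}v(k),\qquad E_k=F+LM+\delta\,\Omega^{k+1}A_1\Omega^{-k}.
\]
Choose first $\delta$ and then $\epsilon$ small. By \eqref{eq:feas}, there is $\theta\in(0,1)$ such that
\[
E_kXE_k'+LL'+\epsilon^2\Omega^{k+1}V\Omega^{-k-1}\le\theta X\qquad\text{for all }k .
\]
If $e(0)e(0)'\le aX$, induction gives $\E\{e(k)e(k)'\}\le(1+a\theta^k)X$. Thus the error is bounded, and $\limsup_k\E\{s_i(k)^2\}\le[MXM']_{ii}<\rho_i-1$.
\end{proof}

\begin{corollary}\label{cor:gap}
Problems 1 and 3 are solvable for the same power vectors if and only if every antistable eigenvalue has geometric multiplicity one and every eigenvalue on the unit circle has geometric multiplicity at most $l$.
\end{corollary}
\begin{proof}
Under these conditions $\cC(A)=\cF(A)$. If some $d_j>l$, then $\cC(A)$ is empty while $\cF(A)$ is not. In the remaining case, some layer has $h_j>0$ and $2\le d_j\le l$, so $c_2\ge h_j$ for all $c\in\cC(A)$. Consider $\rho=(e^{2\TE(A)}+\epsilon,1+\epsilon,\dots,1+\epsilon)$. It satisfies the condition of Theorem~\ref{thm:ltv} for all $\epsilon>0$. It violates that of Theorem~\ref{thm:lti} once $(l-1)\epsilon\le e^{2h_j}-1$.
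\end{proof}

\section{Linear Coding With Total Power Constraint}\label{sec:total}
Order the subchannels so that $\sigma_1\le\dots\le\sigma_l$. For cyclic sources, \cite{JLHC} shows that the levels $c+\log\sigma$ have a least element in the majorization order. This remains true on $\cC(A)$.

\begin{theorem}\label{thm:total}
If $\cC(A)$ is empty, then Problem 2 is unsolvable for every $p$. Otherwise, let $c^\star$ be the point of $\cC(A)$ nearest to $-\log\sigma$ in the Euclidean norm. Then
\begin{equation}\label{eq:least}
c^\star+\log\sigma\preccurlyeq c+\log\sigma\qquad\text{for all }c\in\cC(A),
\end{equation}
and Problem 2 is solvable if and only if
\[
p>p^\star:=\sum_{i=1}^l\sigma_i^2\big(e^{2c_i^\star}-1\big).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lti}(iii), Problem 2 is solvable if and only if $\tr\big(\Sigma(e^{2W}-I)\big)<p$ for some $W=\sum_jh_jP_j$. For fixed $c=\eig W$, the trace is smallest when $W=\diag c$, since $c$ and $\sigma$ are oppositely ordered. The threshold is therefore
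\begin{equation}\label{eq:min}
\min_{c\in\cC(A)}\ \sum\nolimits_i\big(e^{2(c_i+\log\sigma_i)}-\sigma_i^2\big).
\end{equation}

Consider the spectra of the Hermitian matrices $X_0+\sum_jh_jP_j$, where $X_0$ has eigenvalues $\log\sigma_i$ and $P_j$ is an orthogonal projection of rank $d_j$ on $\C^l$. By Lemma~\ref{lem:least}, one of these spectra, $y^\star$, is majorized by all the others. Choose matrices realizing $y^\star$ and put $c^\circ=\eig\sum_jh_jP_j$. By Lemma~\ref{lem:AMW}, $c^\circ\in\cC(A)$. For every $c\in\cC(A)$,
\[
c^\circ+\log\sigma\preccurlyeq y^\star\preccurlyeq c+\log\sigma .
\]
The first relation is Lidskii's inequality \cite{MOA}: the spectrum of a sum majorizes the sum of the oppositely ordered spectra. The second holds because $c+\log\sigma$ is, up to order, one of the spectra under consideration.

Hence $c^\circ$ minimizes every Schur-convex function of $c+\log\sigma$. The squared norm is such a function and has a unique minimizer on the convex set $\cC(A)$, so $c^\circ=c^\star$. This proves \eqref{eq:least}. The objective in \eqref{eq:min} is also Schur-convex, so its minimum is $p^\star$.
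\end{proof}

By Proposition~\ref{prop:poly}, $c^\star$ is found by one quadratic program in $n_al$ variables.

\begin{remark}\label{rem:tv}
For arbitrary linear codes under a total average power constraint, the threshold is \eqref{eq:min} with $\cF(A)$ in place of $\cC(A)$. Achievability follows from Theorem~\ref{thm:ltv}. For the converse, run its necessity proof along a sequence of horizons on which the average power of each subchannel converges, and apply Lemma~\ref{lem:SH} and the trace bound above. The sequential water-filling algorithm of \cite{JLHC}, which minimizes over $\cF(A)$, therefore gives the optimal power among all linear codes for every source.
\end{remark}

\section{Numerical Examples}\label{sec:ex}
All noise variances in this section equal one.

\subsection{Individual Subchannel Power Constraints}
Let $A=\diag\{\lambda,\lambda,-\lambda\}$ with $\lambda=e^h>1$, and let $l=2$. The layers have ranks $2$ and $1$, so $\cC(A)=\{(2h,h)\}$. An LTI code exists if and only if
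\[
\min\{p_1,p_2\}>\lambda^2-1\qquad\text{and}\qquad p_1+p_2>\lambda^4+\lambda^2-2 .
\]
On the other hand, $(\frac32h,\frac32h)\in\cF(A)$, so a periodic code exists when $p_1=p_2>\lambda^3-1$. For $\lambda=2$ and equal budgets, the two thresholds are $9$ and $7$ per subchannel. Their ratio is unbounded as $\lambda\to\infty$.

The cyclic subsystems of this source have entropies $2h$ and $h$. By analogy with \cite{CWQ}, one might expect the noncyclic condition to be $\eta\preccurlyeq c\preccurlyeq(2h,h)$. The point $(\frac32h,\frac32h)$ satisfies both bounds but lies outside $\cC(A)$. By Corollary~\ref{cor:cap}, that condition is not sufficient.

\subsection{Total Channel Power Constraint}
Let $l=3$ and $h=\log2$, and let $J_k$ be the Jordan block of size $k$ with eigenvalue $2$. The following sources all have the same poles.

\begin{center}
\begin{tabular}{lllc}
\hline
$A$ & layer ranks & $c^\star/h$ & LTI threshold $p^\star$\\
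\hline
$J_4$ & $1,1,1,1$ & $(4/3,4/3,4/3)$ & $3\cdot2^{8/3}-3\approx16.05$\\
$J_3\oplus J_1$ & $2,1,1$ & $(3/2,3/2,1)$ & $17$\\
$J_2\oplus J_2$ & $2,2$ & $(2,1,1)$ & $21$\\
$J_2\oplus J_1\oplus J_1$ & $3,1$ & $(2,1,1)$ & $21$\\
$2I_4$ & $4$ & none & $\infty$\\
\hline
\end{tabular}
\end{center}

In the second row, a unit vector orthogonal to the ranges of the two rank-one projections shows that $c_3\le h$. The stated point is attained by $\diag\{0,1,1\}$ and the projections onto $(\sqrt3/2,\pm1/2,0)'$. In the third row, two planes in $\R^3$ share a line, so $c_1=2h$, and two distinct coordinate planes attain the stated point. These two rows show that the answer depends on the sizes of the Jordan blocks, even when the algebraic and geometric multiplicities agree. By Remark~\ref{rem:tv}, time-varying codes have threshold $3\cdot2^{8/3}-3$ for all five sources.

\section{Conclusion}\label{sec:con}
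For every source, linear coding over parallel Gaussian channels with feedback is governed by the inequality $\rho\sw e^{2c}$. For LTI codes, $c$ ranges over the Horn polytope $\cC(A)$, which depends on the Weyr characteristics of the unstable poles. For arbitrary linear codes, it ranges over $\cF(A)$, which depends only on the pole magnitudes. Both tests are convex, and they yield the minimum total power. As in \cite{JLHC}, the results concern boundedness of the error. The tradeoff between power and a prescribed error level is not addressed.

\appendices
\section{Proof of Proposition~\ref{prop:poly}}\label{app:poly}
Layers of weight zero do not affect the sum. By orthogonal invariance, we may add the other layers one at a time, keeping track only of the current spectrum $\alpha\in\cD^l_+$.

Fix $d\le l$ and consider two sets of triples $(\alpha,h,\gamma)$ with $\alpha\in\cD^l_+$ and $h\ge0$. In the first set, $\gamma=\eig(X+hP)$ for some real symmetric $X$ with spectrum $\alpha$ and some orthogonal projection $P$ of rank $d$. In the second, $\gamma_i=\alpha_i+\sum_at_{ai}$ for a nonnegative $d\times l$ array with
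\[
\sum_it_{ai}=h,\qquad \alpha_{i+1}+\sum_{b\le a}t_{b,i+1}\le\alpha_i+\sum_{b<a}t_{bi},\qquad \sum_{i\le k}t_{a+1,i}\le\sum_{i<k}t_{ai}.
\]
For integer data, read $t_{ai}$ as the number of letters $a$ in row $i$. The three conditions then state the content, column strictness, and lattice property of a Littlewood--Richardson tableau of shape $\gamma/\alpha$ and content $(h,\dots,h)$.

The first set is a rational polyhedral cone by Lemma~\ref{lem:KT}, and the second is a projection of such a cone. Clearing denominators and applying Lemma~\ref{lem:KT} shows that they have the same rational points. Hence they coincide. Stacking the arrays of successive layers gives \eqref{eq:LP}.

For the last assertion, split each projection into projections of rank one. Then $\sum_jh_jP_j=UU'$, where $U\in\R^{l\times n_a}$ has squared column norms $\eta_a$. The matrix $U'U$ has diagonal $\eta$ and the same nonzero eigenvalues as $UU'$. By Lemma~\ref{lem:SH}(a), the spectra of $UU'$ over all such $U$ form exactly $\cF(A)$. If all antistable layers have rank one, every such $U$ occurs. \qed

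\section{Technical Lemmas}\label{app:tech}
The first two lemmas use the notation of the sufficiency proof of Theorem~\ref{thm:lti}.

\begin{lemma}\label{lem:section}
Let $g$ be an antistable group, and let $D$ be a real matrix with singular values $e^{-\eig W_g}$. There is an all-pass section with zero matrix $\Lambda_g$ and value $D$ at infinity.
\end{lemma}
\begin{proof}
We may multiply by orthogonal matrices on both sides and change state coordinates. It thus suffices to match the singular values of $D$ and the similarity class of $\Lambda_g$. Let $h=\log|\lambda|$ and let $d$ be the rank. For real $\lambda$, take $\diag\{b_\lambda I_d,I_{l-d}\}$.

For nonreal $\lambda$, we have $W_g=h(P+\tilde P)$ with two projections of rank $d$. The principal vectors of their ranges split $\R^l$ orthogonally into a subspace on which $W_g=0$ and $d$ further invariant subspaces. Each of these is either a line on which $W_g=2h$, or a plane on which $W_g$ has eigenvalues $h(1\pm t)$ for some $t\in[0,1)$. Use the identity on the first subspace and the real all-pass function $b_\lambda b_{\bar\lambda}$ on each line.

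On a plane, let $E=\diag\{e^{-h(1+t)},e^{-h(1-t)}\}R_\phi$, where $R_\phi$ is the rotation by $\phi$. Then $\det E=|\lambda|^{-2}$ and $\tr E=2e^{-h}\cosh(ht)\cos\phi$. Choose $\phi$ so that $\tr E=2\operatorname{Re}(1/\lambda)$. Then $E$ has eigenvalues $1/\lambda$ and $1/\bar\lambda$. The realization matrix
\[
\begin{bmatrix}E&(I-EE')^{1/2}\\(I-E'E)^{1/2}&-E'\end{bmatrix}
\]
is orthogonal, so it defines an all-pass section. Its value $-E'$ at infinity has singular values $e^{-h(1\pm t)}$. Its zero matrix is
\[
E+(I-EE')^{1/2}(E')^{-1}(I-E'E)^{1/2}=(E')^{-1}.
\]
Thus each of the $d$ lines and planes contributes a real $2\times2$ zero matrix with eigenvalues $\lambda,\bar\lambda$. The direct sum is the required section.
\end{proof}

The next lemma is a real form of a classical fact about closures of similarity classes \cite{Ger}.

\begin{lemma}\label{lem:weyr}
Suppose that all eigenvalues of $A$ are unstable. Every real block upper triangular matrix $F$ with diagonal blocks $\Lambda_1,\dots,\Lambda_N$ is a limit of real matrices similar to $A$.
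\end{lemma}
\begin{proof}
Let $\mathcal T$ be the affine space of all such matrices. For an eigenvalue $\lambda$, let $f$ be its minimal polynomial over $\R$. On $\ker f(A)^k/\ker f(A)^{k-1}$, the matrix $A$ acts in a suitable basis as the block $\Lambda_g$ of the layer $(\lambda,k)$. Bases adapted to these chains of kernels therefore give a matrix $T_1\in\mathcal T$ similar to $A$.

For any $T\in\mathcal T$, the diagonal part of $f(T)$ belonging to $\{\lambda,\bar\lambda\}$ is strictly block upper triangular, and the other diagonal blocks are invertible. Hence
\[
\dim\ker f(T)^k\ge(\deg f)\big(\nu_1(\lambda)+\dots+\nu_k(\lambda)\big),\qquad k=1,\dots,n .
\]
Equality holds at $T_1$. A minor that is nonzero at $t=1$ is a nonzero polynomial in $t$, so all these equalities hold at $(1-t)F+tT_1$ for all but finitely many $t$. For those $t$, this matrix has the Jordan form of $A$. Let $t\to0$.
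\end{proof}

The last lemma uses the Harder--Narasimhan filtration, a standard tool in Horn's problem \cite{Kly1,Fulton}. Fix $\alpha^0,\dots,\alpha^m\in\cD^l$. For a tuple $\mathsf F=(\mathsf F^0,\dots,\mathsf F^m)$ of complete flags in $\C^l$ and a subspace $U$, put
\[
\deg_{\mathsf F}U=\sum_j\sum_i\alpha^j_i\big(\dim(U\cap\mathsf F^j_i)-\dim(U\cap\mathsf F^j_{i-1})\big).
\]
We need Klyachko's theorem \cite{Kly1,Fulton} in the following form.

\begin{quote}
(K) Suppose that some $\mathsf F$ satisfies $\deg_{\mathsf F}U/\dim U\le\deg_{\mathsf F}\C^l/l$ for all $U\ne0$. Then there are Hermitian matrices with spectra $\alpha^0,\dots,\alpha^m$ whose sum is a scalar matrix.
\end{quote}

The usual statement assumes $\frac1k\sum_j\sum_{i\in I_j}\alpha^j_i\le\frac1l\sum_j\sum_i\alpha_i^j$ for all $k$-element sets $I_0,\dots,I_m$ whose Schubert classes have nonzero product. The corresponding Schubert varieties meet for any $\mathsf F$, and a subspace in their intersection has degree at least $\sum_j\sum_{i\in I_j}\alpha^j_i$. So the hypothesis of (K) implies the usual one.

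\begin{lemma}\label{lem:least}
The set $\mathcal K=\{\eig\sum_jX_j\mid X_j\text{ Hermitian},\ \eig X_j=\alpha^j\}$ has a least element under $\preccurlyeq$.
\end{lemma}
\begin{proof}
Let $\phi_k(\mathsf F)$ be the largest degree of a $k$-dimensional subspace. Summation by parts shows that $\deg_{\mathsf F}U$ is upper semicontinuous in $(\mathsf F,U)$ for the Zariski topology. Since the Grassmannian is projective, $\phi_k$ is upper semicontinuous too. It takes finitely many values, so it is minimal on a nonempty Zariski open set. The variety of flag tuples is irreducible, so we can fix one $\mathsf F$ that minimizes every $\phi_k$.

Let $y=\eig\sum_jX_j\in\mathcal K$. Let $\mathsf G^j_i$ be the span of the first $i$ vectors of an orthonormal eigenbasis of $X_j$, ordered by decreasing eigenvalue. Computing in an orthonormal basis of $U$ adapted to $\mathsf G^j$ shows that the trace of $X_j$ compressed to $U$ is at least the $j$th summand of $\deg_{\mathsf G}U$. By Ky Fan's inequality,
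\begin{equation}\label{eq:phi}
y_1+\dots+y_k\ge\phi_k(\mathsf G)\ge\phi_k(\mathsf F).
\end{equation}

Start from $U_0=0$. Given $U_{a-1}\ne\C^l$, choose $U_a\supsetneq U_{a-1}$ to maximize
\[
\mu_a=\frac{\deg_{\mathsf F}U_a-\deg_{\mathsf F}U_{a-1}}{\dim U_a-\dim U_{a-1}} .
\]
Maximality implies $\mu_1\ge\mu_2\ge\cdots$. Each $\mathsf F^j$ induces a complete flag on $U_a/U_{a-1}$. Give this flag the weights $\alpha_i^j$ at the indices $i$ where its dimension jumps. For each $j$, every index $i$ is assigned to exactly one quotient. For $U_{a-1}\subseteq U\subseteq U_a$, the degree of $U/U_{a-1}$ is then $\deg_{\mathsf F}U-\deg_{\mathsf F}U_{a-1}$.

By the choice of $U_a$, statement (K) applies to each quotient. It gives Hermitian matrices with the assigned spectra and with sum $\mu_aI$. Their direct sums yield $y^\star\in\mathcal K$, whose entries are the $\mu_a$ with multiplicities $\dim(U_a/U_{a-1})$.

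At $k=\dim U_a$, the $k$th partial sum of $y^\star$ equals $\deg_{\mathsf F}U_a\le\phi_k(\mathsf F)$, and between these values of $k$ the partial sums are linear. The partial sums of any $y\in\mathcal K$ are concave in $k$, satisfy \eqref{eq:phi}, and end at the same total. Hence $y^\star\preccurlyeq y$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{JLHC} S. Jin, J. Li, S. Hara, and W. Chen, ``Linear coding of LTI sources over vector Gaussian channels: A majorization approach,'' arXiv:2608.29511, 2026.
\bibitem{BMF} J. H. Braslavsky, R. H. Middleton, and J. S. Freudenberg, ``Feedback stabilization over signal-to-noise ratio constrained channels,'' \emph{IEEE Trans. Autom. Control}, vol. 52, 2007.
\bibitem{ShuM} Z. Shu and R. H. Middleton, ``Stabilization over power-constrained parallel Gaussian channels,'' \emph{IEEE Trans. Autom. Control}, vol. 56, 2011.
\bibitem{Han} B. Han, V. Kostina, B. Hassibi, and O. Sabag, ``Coded Kalman filtering over MIMO Gaussian channels with feedback,'' arXiv:2406.17196, 2024.
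\bibitem{Zaidi} A. A. Zaidi, S. Y\"uksel, T. J. Oechtering, and M. Skoglund, ``On the tightness of linear policies for stabilization of linear systems over Gaussian networks,'' \emph{Syst. Control Lett.}, vol. 88, 2016.
\bibitem{CWQ} W. Chen, S. Wang, and L. Qiu, ``When MIMO control meets MIMO communication: A majorization condition for networked stabilizability,'' arXiv:1408.3500, 2014.
\bibitem{MOA} A. W. Marshall, I. Olkin, and B. C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. Springer, 2011.
\bibitem{Kly2} A. A. Klyachko, ``Random walks on symmetric spaces and inequalities for matrix spectra,'' \emph{Linear Algebra Appl.}, vol. 319, 2000.
\bibitem{AMW} A. Alekseev, E. Meinrenken, and C. Woodward, ``Linearization of Poisson actions and singular values of matrix products,'' \emph{Ann. Inst. Fourier}, vol. 51, 2001; arXiv:math/0012112.
\bibitem{Fulton} W. Fulton, ``Eigenvalues, invariant factors, highest weights, and Schubert calculus,'' \emph{Bull. Amer. Math. Soc.}, vol. 37, 2000; arXiv:math/9908012.
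\bibitem{Kly1} A. A. Klyachko, ``Stable bundles, representation theory and Hermitian operators,'' \emph{Selecta Math.}, vol. 4, 1998.
\bibitem{KT} A. Knutson and T. Tao, ``The honeycomb model of $GL_n(\C)$ tensor products I: Proof of the saturation conjecture,'' \emph{J. Amer. Math. Soc.}, vol. 12, 1999.
\bibitem{MRS} P. Massey, M. Ruiz, and D. Stojanoff, ``The structure of minimizers of the frame potential on fusion frames,'' arXiv:0811.3159, 2008.
\bibitem{BLR} M. Bownik, K. Luoto, and E. Richmond, ``A combinatorial characterization of tight fusion frames,'' arXiv:1112.3060, 2011.
\bibitem{Potapov} V. P. Potapov, ``The multiplicative structure of $J$-contractive matrix functions,'' \emph{Amer. Math. Soc. Transl. (2)}, vol. 15, 1960.
\bibitem{Kramer} G. Kramer, ``Feedback strategies for white Gaussian interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.
\bibitem{Ger} M. Gerstenhaber, ``On dominance and varieties of commuting matrices,'' \emph{Ann. of Math.}, vol. 73, 1961.
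\end{thebibliography}
\end{document}
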